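\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\zpo}{\zeta_{\rm PO}}
\newcommand{\zg}{\zeta_{\rm G}}
\newcommand{\zln}{\zeta_{\rm LN}}

\title{Phase Transitions in Phase-Only Compressed Sensing\\ with Sub-Gaussian Matrices}
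\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In phase-only compressed sensing, a structured signal $x\in\mathbb{S}^{n-1}$ is reconstructed from $z=\sign(\Phi x)$ by running basis pursuit on a linearized system. Chen, Lai and Maleki located the phase transition of this procedure for complex Gaussian $\Phi$. We locate it for every matrix with i.i.d.\ centered isotropic sub-Gaussian entries, every signal and every norm. The threshold is the statistical dimension of an explicit linear image of the descent cone. Its relative error vanishes as soon as the threshold exceeds a fixed power of $\log n$, so sublinear sparsity and bounded rank are covered. For signals without large entries the threshold agrees with the Gaussian one. For other signals it depends on the law of the entries and, unlike the Gaussian threshold, can exceed that of linear compressed sensing. The proof also extends the Oymak--Tropp universality law for linear compressed sensing, in the i.i.d.\ sub-Gaussian case, from thresholds proportional to $n$ down to polylogarithmic ones. The main tool is a Lindeberg comparison whose error is governed by the Gaussian width in place of the ambient dimension.
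\end{abstract}

\section{Introduction}

\subsection{Main Challenges}
Phase-only compressed sensing (PO-CS) asks for a structured $x\in\mathbb{S}^{n-1}\subset\R^n$ given $\Phi\in\CC^{m\times n}$ and $z=\sign(\Phi x)$, where $\sign(a)=a/|a|$ and $\sign(0)=1$. Jacques and Feuillen \cite{JF} proved that exact recovery is possible through the program
\begin{equation}\label{bp}
\hat x=\arg\min f(u)\quad\text{s.t.}\quad A_zu=e_1,\qquad
A_z:=\begin{bmatrix}\frac1m\Re(z^*\Phi)\\[2pt] \frac1{\sqrt m}\Im(\diag(z^*)\Phi)\end{bmatrix},
\end{equation}
in which $f$ is a norm adapted to the structure. We say that \eqref{bp} \emph{succeeds} if its minimizer is unique and is a positive multiple of $x$. It \emph{fails} if no positive multiple of $x$ is a minimizer.

The guarantee of \cite{JF}, and the uniform and instance optimal guarantees of \cite{CN,CLNS}, determine the sufficient number of phases up to constants. Chen, Lai and Maleki \cite[Thm.~1 and Prop.~1]{CLM} found the sharp threshold. Up to lower-order terms it is
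\begin{equation}\label{zg}
\zg:=\delta\big(Q_x\cT_f(x)\big),\qquad Q_x=I_n+\big(\sqrt{\pi/2}-1\big)xx^\top,
\end{equation}
where $\cT_f(x)$ is the descent cone and $\delta$ is the statistical dimension. They deduced that PO-CS never needs more measurements than real linear compressed sensing, whose threshold is $\zln:=\delta(\cT_f(x))$ \cite{ALMT}.

All of these results assume that $\Phi$ is Gaussian. In \cite{CLM}, rotation invariance makes the phases independent of the action of $\Phi$ on $x^\perp$. For other ensembles each phase is coupled to every entry of its row that meets the support of $x$. This can matter: in 1-bit compressed sensing, sign matrices cannot distinguish certain sparse signals at all \cite{ALPV}. Our first question is therefore:
\begin{center}\emph{Where is the phase transition of \eqref{bp} when $\Phi$ is not Gaussian?}\end{center}

For linear measurements, universality was proved by Bayati, Lelarge and Montanari \cite{BLM} for $\ell_1$ minimization and by Oymak and Tropp \cite{OT} for general convex cones. These results locate the transition up to an error $o(n)$. They do not identify it when $\zln=o(n)$, as happens for sparsity $n^{\alpha}$ with $\alpha<1$ and for matrices of bounded rank. Other results concern particular penalties: sufficient conditions for sparse recovery with sign matrices \cite{CR}, separable penalties with i.i.d.\ rows \cite{ASH}, and the Lasso \cite{MP}. None of these works treats $A_z$, whose first row depends on all the other rows and has a different law. Since the case $m\ll n$ is central to compressed sensing, we also ask:
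\begin{center}\emph{Can the transition be located for a general norm when it occurs at $m=o(n)$?}\end{center}

\subsection{Our Contributions}
Let $\phi^\top$ be a row of $\Phi$ and put $z_\phi=\sign(\phi^\top x)$. Define
\begin{equation}\label{Sigma}
\Sigma_x:=\E\big[\Im(\bar z_\phi\phi)\Im(\bar z_\phi\phi)^\top\big]+\mu\mu^\top,\qquad \mu:=\E\,\Re(\bar z_\phi\phi).
\end{equation}
This is the limit of $A_z^\top A_z$ as $m\to\infty$. Theorem \ref{main} shows that for sub-Gaussian entries the transition occurs at
\begin{equation}\label{zpo}
\zpo:=\delta\big(\Sigma_x^{1/2}\,\cT_f(x)\big),
\end{equation}
with relative error $o(1)$, provided $\zpo$ is larger than a fixed power of $\log n$. Nothing else is assumed about $x$ or $f$, and the entries may be discrete or asymmetric. In the Gaussian case $\Sigma_x=Q_x^2$, so \eqref{zpo} reduces to \eqref{zg}. We obtain three further results.
\begin{itemize}
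\item If $\|x\|_\infty\to0$, the threshold is universal: $\zpo=(1+o(1))\zg+O(1)$ (Proposition \ref{univ}).
\item Without this condition universality is false. We give an ensemble and a sparse signal for which $\zpo/\zg\to32/25$ and $\zpo>\zln$ (Proposition \ref{example}).
\item Linear compressed sensing with i.i.d.\ sub-Gaussian entries has its transition at $(1+o(1))\zln$ for every norm, once $\zln$ exceeds a fixed power of $\log n$ (Theorem \ref{linear}). For these ensembles this replaces the error $o(n)$ of \cite{OT} by $o(\zln)$.
\end{itemize}

\subsection{Notation}
We write $L=\log(en)$, $[m]=\{1,\dots,m\}$, and $g$ for a standard Gaussian vector. A compact set $\cK\subset\R^n$ has support function $h_\cK(y)=\max_{u\in\cK}\langle y,u\rangle$, Gaussian width $\omega(\cK)=\E h_\cK(g)$ and radius $\rad(\cK)=\max_{u\in\cK}\|u\|_2$. The descent cone is $\cT_f(x)=\{u:f(x+\tau u)\le f(x)\text{ for some }\tau>0\}$, and $\cC$ denotes its closure. For a convex cone $\mathcal D$ we put $\delta(\mathcal D)=\E\|\Pi_{\mathcal D}(g)\|_2^2$, where $\Pi_{\mathcal D}$ is the projection onto its closure. The rows of $\Phi$ indexed by $I$ form $\Phi_I$. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$ and the nuclear norm is $\|\cdot\|_{nu}$. Positive constants $C,c,C_i,c_i$ depend only on the parameter $K$ introduced below, and $C,c$ may change between occurrences.

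\subsection{Structure of the Paper}
Section \ref{sec2} states the main theorem and its universality consequences. Section \ref{sec3} evaluates the threshold for sparse vectors and low-rank matrices, and Section \ref{sec4} concludes. All proofs are in the appendix.

\section{Phase Transition}\label{sec2}
Fix $K\ge2$. A complex random variable $\varphi$ is called \emph{admissible} if $(\Re\varphi,\Im\varphi)$ has mean zero and covariance $I_2$, and $\E\exp(|\varphi|^2/K^2)\le2$. Examples are the complex Gaussian $\mathcal N(0,1)+\mathcal N(0,1)\ii$, the uniform law on $\{\pm1\pm\ii\}$, and the uniform law on the circle of radius $\sqrt2$.

We start with a variant of \cite[Lem.~1]{CLM} that does not require the descent cone to be closed.

\begin{lem}[Conditions for success and failure]\label{cond}
If $\ker A_z\cap\cC=\{0\}$, then \eqref{bp} succeeds. If $A_z\cC=\R^{m+1}$, then \eqref{bp} fails.
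\end{lem}

The next lemma explains why PO-CS, unlike 1-bit sensing, has no exceptional signals.

\begin{lem}[Non-degeneracy]\label{nondeg}
For i.i.d.\ admissible entries and every $x\in\mathbb{S}^{n-1}$, we have $cI_n\preceq\Sigma_x\preceq4I_n$.
\end{lem}

Both lemmas are proved in Appendix \ref{app:lem}. We can now state the main result.

\begin{theorem}\label{main}
Let $\Phi\in\CC^{m\times n}$ have i.i.d.\ admissible entries, let $x\in\mathbb{S}^{n-1}$, let $f$ be a norm on $\R^n$, and let $\zeta=\zpo$ be given by \eqref{zpo}. For every $t\in(0,1)$:
\begin{itemize}
\item If $m\ge(1+t)\zeta$ and $m\ge Ct^{-60}L$, then \eqref{bp} succeeds with probability at least $1-C\exp(-ct^8m)$.
\item If $m\le(1-t)\zeta$ and $\zeta\ge Ct^{-60}L^{61}$, then \eqref{bp} fails with probability at least $1-C\exp(-ct^8L^{-8}\zeta)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof Sketch]
The full proof occupies Appendices \ref{app:dither}--\ref{app:main}. Both halves reduce to quantities of the form $\min_vh_\cK(A_z^\top v)$ with $\cK\subset\cC$. As in \cite{OT}, we keep a few exceptional rows and columns and replace the other entries by Gaussians, using Lindeberg's method and a soft minimum \cite{Cha,KM}. The resulting hybrid matrix is handled by the Gaussian min-max theorem, along the lines of \cite{CLM}. Three additional ideas are needed.

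First, a fine net of $\cK$ can be far too large, so we discretize only $v\in\R^{m+1}$ and smooth $h_\cK$ by convolution. By convexity, the sums of the pure second and third derivatives of the smoothed function are controlled by $\omega(\cK)$, with a loss of only $\sqrt L$.

Second, the success statement concerns the non-convex set $\cC\cap\mathbb{S}^{n-1}$. We reduce it to convex sets by averaging over wide caps centered at the projection of a Gaussian vector onto the cone.

Third, we decouple the phases from $\Phi$ by a small dither, used only in the analysis, and move the dependence into its density. The scale of the dither is adapted to $x$, so that it rarely changes a phase much even when $\Phi x$ has atoms.
\end{proof}

\begin{rem}\label{growth}
Some growth condition is necessary. Take entries uniform on the circle of radius $\sqrt2$, $x=e_1$ and $f=\|\cdot\|_1$. The first row of $A_z$ has first entry $\sqrt2$, and its other entries are almost surely smaller in modulus. Hence \eqref{bp} succeeds already for $m=1$, although $\zpo=(1+o(1))\log n$ by Theorem \ref{sparse}. The exponents in Theorem \ref{main} are not optimized. For Gaussian $\Phi$, the theorem of \cite{CLM} gives a narrower transition window.
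\end{rem}

The law of the entries affects $\zpo$ only when the signal has large coordinates.

\begin{pro}\label{univ}
In the setting of Theorem \ref{main},
\[
\|\Sigma_x-Q_x^2\|_{op}\le C\|x\|_\infty^{1/7}\qquad\text{and}\qquad|\zpo-\zg|\le C\|x\|_\infty^{1/7}\zg+1 .
\]
\end{pro}

See Appendix \ref{app:dither} for the proof. To compare PO-CS with linear sensing under non-Gaussian designs, we also need the linear threshold. It follows from the same argument as Theorem \ref{main}; see Appendix \ref{app:main}.

\begin{theorem}\label{linear}
Let $A\in\R^{m\times n}$ have i.i.d.\ entries with mean zero, variance one and $\|A_{ij}\|_{\psi_2}\le K$. Then both statements of Theorem \ref{main} hold with $\zeta=\zln$ for the program $\min\{f(u):Au=Ax\}$. Here success means that $x$ is the unique minimizer, and failure means that $x$ is not a minimizer.
\end{theorem}

\section{PO-CS of Sparse Signals and Low-Rank Matrices}\label{sec3}
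The results of this section are proved in Appendix \ref{app:formulas}. In all limits $K$ is fixed.

\subsection{Sparse Recovery}
Let $f=\|\cdot\|_1$ and let $x$ have support $S$ of size $s$. Write $\Sigma_S$ for the $S\times S$ block of $\Sigma_x$. The ensemble enters the threshold through the single number
\[
\gamma:=\sign(x_S)^\top\Sigma_S^{-1}\sign(x_S).
\]

\begin{theorem}\label{sparse}
Let $\hat\zeta=\inf_{\tau\ge0}\{s+\gamma\tau^2+(n-s)\E(|g_1|-\tau)_+^2\}$. Then $\hat\zeta^{1/2}-6\le\zpo^{1/2}\le\hat\zeta^{1/2}$. If $s/n\to0$, then $\zpo=(2+o(1))\gamma\log(n/s)$.
\end{theorem}

The same formulas with $\gamma=s$ describe $\zln$. For Gaussian entries $\gamma=s-(1-2/\pi)\|x\|_1^2<s$, and $\hat\zeta$ is the expression in \cite[Thm.~3]{CLM}. For other ensembles the inequality $\gamma<s$ can be reversed.

\begin{pro}\label{example}
Let each entry of $\Phi$ be $\sqrt8$ times a complex Gaussian with probability $1/8$, and zero otherwise. Let $s=\lceil\sqrt n\rceil$ and $x=(e_1+\bar e)/\sqrt2$, where $\bar e=(s-1)^{-1/2}\sum_{j=2}^se_j$. As $n\to\infty$,
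\[
\frac{\zpo}{\zg}\to\frac{32}{25},\qquad\frac{\zpo}{\zln}\to\frac{16}{25}\Big(1+\frac2\pi\Big)\approx1.047 .
\]
\end{pro}

\begin{rem}
Theorems \ref{main} and \ref{linear} both apply to this example. With $m=\lceil1.02\,\zln\rceil$, linear sensing succeeds and \eqref{bp} fails, each with probability tending to one. So the advantage of PO-CS proved in \cite{CLM} does not extend to all ensembles and signals.
\end{rem}

\subsection{Low-Rank Recovery}
Let $f=\|\cdot\|_{nu}$ and let $X\in\R^{p\times q}$, $p\le q$, have rank $r$ and unit Frobenius norm. The cone $\cC$ contains a subspace of dimension $r(p+q-r)-1\ge q-1$, while $L\le1+2\log q$. Thus Theorem \ref{main} locates the transition as $q\to\infty$, whatever the rank. If also $\max_{ij}|X_{ij}|\to0$, Proposition \ref{univ} transfers the formula of \cite[Thm.~4]{CLM} for proportional rank to all admissible ensembles. For smaller rank there is a closed form.

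\begin{theorem}\label{lowrank}
Suppose that $p=q\to\infty$, $r=o(p)$ and $\max_{ij}|X_{ij}|\to0$. Then
\[
\zpo=(1+o(1))\Big(6r-4\Big(1-\frac2\pi\Big)\|X\|_{nu}^2\Big)p .
\]
\end{theorem}

For example, with entries $\pm1\pm\ii$, a rank-one matrix with small entries has its transition at $(2+8/\pi+o(1))p$ phases.

\section{Conclusion}\label{sec4}
We determined the phase transition of PO-CS for i.i.d.\ sub-Gaussian matrices, including the regime $m\ll n$. The Gaussian threshold is universal for signals without large entries, and \eqref{zpo} gives the threshold for all other signals. We have not determined the optimal power of $\log n$ in the failure statement or the true width of the transition. Heavy-tailed entries, which \cite{OT} allows for linear sensing in the proportional regime, are also not covered.

\appendix
\section{Deferred Proofs}

\subsection{Standard Tools}
Besides Gaussian concentration for Lipschitz functions, we use the following facts. Facts (F1)--(F5) can be found in \cite[Chs.~4--9]{Ver}, and the second part of (F1) in \cite{ALMT}.
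\begin{itemize}
\item[(F1)] For any matrix $M$, $\omega(M\cK)\le\|M\|_{op}\,\omega(\cK)$. If $\cK$ is the intersection of a closed convex cone $\mathcal D$ with the unit ball, then $\omega(\cK)^2\le\delta(\mathcal D)\le\omega(\cK)^2+1$.
\item[(F2)] (Talagrand's comparison.) If $y$ has independent centered coordinates with $\|y_j\|_{\psi_2}\le C$, then $\E h_\cK(y)\le C\omega(\cK)$.
\item[(F3)] (Matrix deviation.) If $\Phi$ has $m$ rows and independent admissible entries, then $\max_{u\in\cK}\|\Phi u\|_2\le C\omega(\cK)+C(\sqrt m+s)\rad(\cK)$ with probability at least $1-4e^{-s^2}$, for every $s\ge0$.
\item[(F4)] Let $a_1,\dots,a_m\in\R^k$ be i.i.d.\ with $\|\langle a_i,u\rangle\|_{\psi_2}\le C\|u\|_2$, and let $s\ge\sqrt k$. With probability at least $1-Ce^{-s^2}$, both $\|\sum_i(a_i-\E a_i)\|_2\le Cs\sqrt m$ and $\|\sum_i(a_ia_i^\top-\E a_ia_i^\top)\|_{op}\le C(s\sqrt m+s^2)$.
\item[(F5)] (Talagrand's concentration.) If $F$ is a convex $1$-Lipschitz function of independent variables bounded by $a$, then $\|F-\E F\|_{\psi_2}\le Ca$.
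\item[(F6)] (Gaussian min-max theorem \cite{Gor,TOH}.) Let $G,g,g'$ have independent standard normal entries, let $P$ be a fixed matrix and let $\psi$ be continuous. For $u,v$ ranging over compact sets,
\[
\PP\big(\min\max\,[v^\top GPu+\psi(u,v)]<a\big)\le2\,\PP\big(\min\max\,[\|Pu\|_2\langle g,v\rangle+\|v\|_2\langle g',Pu\rangle+\psi(u,v)]\le a\big),
\]
where the minimum is over either one of the two variables and the maximum is over the other.
\item[(F7)] (Esseen \cite{Ess}.) For independent real $X_j$ with independent copies $X_j'$, and $\lambda>0$,
\[
\PP\Big(\Big|\sum_jX_j\Big|\le\lambda\Big)\le C\lambda\Big(\sum_j\E\min\{(X_j-X_j')^2,\lambda^2\}\Big)^{-1/2}.
\]
\end{itemize}

\subsection{Proofs of Lemmas \ref{cond} and \ref{nondeg}}\label{app:lem}
\begin{proof}[Proof of Lemma \ref{cond}]
We have $A_zx=m^{-1}\|\Phi x\|_1e_1$. If $\Phi x=0$, no multiple of $x$ is feasible and $-x\in\ker A_z\cap\cC$, so both claims hold. Otherwise $x^\star=mx/\|\Phi x\|_1$ is the only feasible multiple of $x$. Any feasible $u$ with $f(u)\le f(x^\star)$ satisfies $u-x^\star\in\ker A_z\cap\cC$, which gives the first claim.

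For the second, pick $u\in\cC$ with $A_zu=A_zx$. The directional derivative $f'(x^\star;\cdot)$ is sublinear and is nonpositive on $\cC$. Hence $f'(x^\star;u-x)\le f'(x^\star;-x)=-f(x)<0$. As $u-x\in\ker A_z$, the point $x^\star$ is not a minimizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
The upper bound follows from $\E|\phi^\top u|^2=2\|u\|_2^2$. Put $\xi=\phi^\top x$ and $a=\Im(\bar z_\phi\phi)$. Then $a^\top x=0$. Also $\mu^\top x=\E|\xi|\ge c$, since $\E|\xi|^2=2$ and $\E|\xi|^4\le C$. For a unit vector $y\perp x$,
\[
|\xi|\,a^\top y=\Im(\bar\xi\,\phi^\top y)=\sum_{j<k}(x_jy_k-x_ky_j)\,\Im(\bar\phi_j\phi_k).
\]
The variables $\Im(\bar\phi_j\phi_k)$, $j<k$, are orthogonal with second moment $2$, and the squared coefficients sum to $1$. By Cauchy--Schwarz and $|a^\top y|\le|\phi^\top y|$,
\[
2=\E|\xi|^2(a^\top y)^2\le\big(\E(a^\top y)^2\big)^{1/2}\big(\E|\xi|^4|\phi^\top y|^2\big)^{1/2}.
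\]
Thus $\E(a^\top y)^2\ge c$. Now write any $u$ as $\alpha x+y$ with $y\perp x$. We get $\|y\|_2^2\le Cu^\top\Sigma_xu$, and then $\alpha^2\le C((\mu^\top u)^2+\|y\|_2^2)\le Cu^\top\Sigma_xu$.
\end{proof}

\subsection{Dithering and the Proof of Proposition \ref{univ}}\label{app:dither}
Fix $\eps\in(0,1]$ and put $\eta=\eps^{14}$. Let $\rho\in[0,1]$ be the largest solution of
\begin{equation}\label{rho}
\rho^2=\sum_j\min\{x_j^2,\eta^2\rho^2\},
\end{equation}
and set $J_0=\{j:|x_j|>\eta\rho\}$ and $\sigma=\eps^4\rho$. This is a variant of the critical index of \cite{Ser}. We have $|J_0|\le\eta^{-2}$. For $\rho>0$ this is immediate from \eqref{rho}. For $\rho=0$ it holds because a support of size at least $\eta^{-2}$ would give a positive solution by the intermediate value theorem. For $j\notin J_0$ put $\alpha_j=|x_j|/\sigma$, with $\alpha_j=0$ if $\rho=0$. Then
\begin{equation}\label{alpha}
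\max_{j\notin J_0}\alpha_j\le\eps^{10},\qquad\sum_{j\notin J_0}\alpha_j^2\le\eps^{-8}.
\end{equation}

Let $d\in\CC^m$ be independent of everything else, with i.i.d.\ entries of density proportional to $e^{-\chi}$, where $\chi(y)=(1+|y|^2)^{1/2}$. The derivatives of $\chi$ of orders one to three are bounded. Given $J\supset J_0$, the \emph{hybrid matrix} $\tilde\Phi$ agrees with $\Phi$ on the columns in $J$ and has independent complex Gaussian entries elsewhere. Define
\[
z^\circ=\sign(\Phi x+\sigma d),\qquad\tilde z=\sign(\tilde\Phi x+\sigma d).
\]
Let $\tilde\Sigma$ be the matrix \eqref{Sigma} computed from a row of $\tilde\Phi$ and the corresponding entry of $\tilde z$.

\begin{lem}\label{dither}
We have $\E|z_i^\circ-z_i|^2\le C\eps^4$ and $\|\tilde\Sigma-\Sigma_x\|_{op}\le C\eps^2$.
\end{lem}
\begin{proof}
For the first bound we may assume $\rho>0$. Let $\xi=(\Phi x)_i$, and let $\Delta$ be the difference of two independent copies of $\Re\Phi_{11}$. The Paley--Zygmund inequality gives $\E\min\{\Delta^2,1\}\ge c$. For $\lambda\ge\eta\rho$ we have $\min\{x_j^2\Delta^2,\lambda^2\}\ge\min\{x_j^2,\eta^2\rho^2\}\min\{\Delta^2,1\}$. So (F7) and \eqref{rho} yield $\PP(|\xi|\le\lambda)\le C\lambda/\rho$ for all such $\lambda$.

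Condition on $d_i$ and take $\lambda=\sigma(1+|d_i|)\ge\eta\rho$. Then $|z_i^\circ-z_i|\le2\min\{1,\lambda/|\xi|\}$, and
\[
\E\min\{1,\lambda^2/|\xi|^2\}\le\int_0^1\PP(|\xi|\le\lambda\tau^{-1/2})\,d\tau\le C\lambda/\rho .
\]
Averaging over $d_i$ proves the first bound.

For a unit vector $u$ we have $u^\top\Sigma_xu=\E[\Im(\bar z_\phi\phi^\top u)]^2+[\E\Re(\bar z_\phi\phi^\top u)]^2$. By the first bound and Cauchy--Schwarz, dithering the phase changes each expectation by at most $C\eps^2$. After the dither is integrated out, each integrand is a polynomial of degree at most two in $(\Re\phi^\top u,\Im\phi^\top u)$. Its coefficients are convolutions of bounded functions with the dither density, evaluated at $\phi^\top x/\sigma$, so they have bounded derivatives up to order three. (If $\rho=0$, the coefficients are bounded and do not depend on the entries outside $J$.) The third derivatives in $\phi_j$, $j\notin J$, are therefore at most
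\[
C(\alpha_j^3+\alpha_j^2|u_j|+\alpha_ju_j^2)(1+|\phi^\top u|^2).
\]
Replace these entries by Gaussians one at a time and use Taylor's formula. The terms of order at most two cancel. By \eqref{alpha}, the total change is at most $C\eps^{10}\sum_{j\notin J}(\alpha_j^2+u_j^2)\le C\eps^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
Take $\eps=\|x\|_\infty^{1/14}$. Then $\rho=1$ and we may take $J=J_0=\emptyset$, so $\tilde\Sigma$ does not depend on the law of the entries. Applying Lemma \ref{dither} to the given law and to the Gaussian law proves the first bound.

By this bound and Lemma \ref{nondeg}, the matrix $M=\Sigma_x^{1/2}Q_x^{-1}$ has condition number $\kappa$ with $\kappa^2\le1+C\|x\|_\infty^{1/7}$. Let $\mathbb B$ be the unit ball. For a closed convex cone $\mathcal D$ we have $M\mathcal D\cap\mathbb B\subset\|M^{-1}\|_{op}M(\mathcal D\cap\mathbb B)$. So (F1) gives $\zpo\le\kappa^2\zg+1$, and likewise $\zg\le\kappa^2\zpo+1$. The second bound follows.
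\end{proof}

\subsection{Smoothing and a Multiplicative Lindeberg Principle}
\begin{lem}\label{smooth}
For every nonempty compact $\cK\subset\R^n$ and $\eps>0$ there is a smooth convex $h:\R^n\to\R$ with $\nabla h\in\operatorname{conv}\cK$ and
\[
0\le h-h_\cK\le C\eps\big(\omega(\cK)+\rad(\cK)\big),\qquad\sum_j\partial_j^2h\le\frac{C\omega(\cK)}{\eps},\qquad|\partial_j^3h|\le\frac{\sqrt L}{\eps}\,\partial_j^2h .
\]
\end{lem}
\begin{proof}
Let $U(\tau)=\sqrt{L(L+\tau^2)}-L$. Let $\theta\in\R^n$ have i.i.d.\ coordinates with density proportional to $e^{-U}$, and set $h(y)=\E h_\cK(y+\eps\theta)$. This function is smooth and convex. Its gradient lies in $\operatorname{conv}\cK$ because $\nabla h_\cK\in\cK$ almost everywhere.

We have $|U'(\tau)|\le\min\{|\tau|,\sqrt L\}$ and $\sqrt L\tau^2/(2\sqrt L+|\tau|)\le U(\tau)\le\tau^2/2$. Thus $U(\tau)\ge\tau^2/8$ for $|\tau|\le6\sqrt L$, and $U(\tau)\ge L+|\tau|/6$ otherwise. It follows that $\bar\theta_j=\theta_j1\{|\theta_j|\le6\sqrt L\}$ and $U'(\theta_j)$ are symmetric with $\psi_2$ norm at most $C$, and that $\E\|\theta-\bar\theta\|_2^2\le Cne^{-L}\le C$. Jensen's inequality, subadditivity of $h_\cK$ and (F2) give the first bound. Integration by parts and (F2) give the second:
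\[
\sum_j\partial_j^2h(y)=\eps^{-1}\E\sum_jU'(\theta_j)\,\partial_jh_\cK(y+\eps\theta)\le\eps^{-1}\E h_\cK\big((U'(\theta_j))_j\big)\le C\eps^{-1}\omega(\cK).
\]
Finally, the distribution $\partial_j^2h_\cK$ is a nonnegative measure by convexity, and $\partial_j^2h$ is its convolution with the density $p$ of $\eps\theta$. The third bound follows from $|\partial_jp|\le\eps^{-1}\sqrt L\,p$.
\end{proof}

Consider a smooth real function $\Psi$ of finitely many complex variables, indexed by $e$. Call it \emph{$(\kappa,R)$-regular} if there are smooth functions $D_e\ge0$ with $\sum_eD_e\le R$ such that, at every point and for every $e$,
\begin{equation}\label{reg}
|\Psi'|\le\kappa,\qquad(\Psi')^2+|\Psi''|\le D_e,\qquad|\Psi'''|\le\kappa D_e,\qquad|D_e'|\le\kappa D_e .
\end{equation}
Here primes denote derivatives along an arbitrary unit direction in the $e$-th variable. Stable derivative bounds of this kind appear in \cite{CCK}, and the interpolation used below appears in \cite{KY}.

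\begin{lem}\label{lind}
(a) Regularity is unaffected by changing the sign or adding a constant. If finitely many $\Psi_k$ are $(\kappa,R)$-regular, then $\Psi_1+\Psi_2$ is $(2\kappa,4R)$-regular and $\log\sum_ke^{\Psi_k}$ is $(7\kappa,R)$-regular.

(b) Let $\Psi$ be $(\kappa,R)$-regular with $\kappa\le1$. If $X$ and $\tilde X$ have independent admissible entries, then $\E e^{\Psi(X)}\le e^{C\kappa R}\,\E e^{\Psi(\tilde X)}$.
\end{lem}
\begin{proof}
(a) For the sum take $D_e=2(D_{1,e}+D_{2,e})$. For $\Psi=\log\sum_ke^{\Psi_k}$, let $\langle\cdot\rangle$ be the average with weights proportional to $e^{\Psi_k}$. Put $D_e=\langle D_{k,e}\rangle$ and $\Delta_k=\Psi_k'-\Psi'$. Then
\[
\Psi'=\langle\Psi_k'\rangle,\quad\Psi''=\langle\Psi_k''+\Delta_k^2\rangle,\quad\Psi'''=\langle\Psi_k'''+3\Delta_k\Psi_k''+\Delta_k^3\rangle,\quad D_e'=\langle D_{k,e}'+\Delta_kD_{k,e}\rangle .
\]
The claim follows from $|\Delta_k|\le2\kappa$ and $\langle\Delta_k^2\rangle=\langle(\Psi_k')^2\rangle-(\Psi')^2$.

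(b) Put $W=e^\Psi$. By \eqref{reg}, $|W'''|\le4\kappa WD_e$ and $|(WD_e)'|\le2WD_e$. So moving the $e$-th variable from $0$ to $a$ multiplies $WD_e$ by a factor in $[e^{-2|a|},e^{2|a|}]$.

Let $X^\tau$ have independent entries, each with the law of $X_e$ with probability $\tau$ and that of $\tilde X_e$ otherwise. Let $X^\tau_{e\to a}$ be the same array with its $e$-th entry set to $a$. With $X,\tilde X$ independent of $X^\tau$,
\[
\frac{d}{d\tau}\E W(X^\tau)=\sum_e\E\big[W(X^\tau_{e\to X_e})-W(X^\tau_{e\to\tilde X_e})\big].
\]
Expand both terms around $X^\tau_{e\to0}$. The terms of order at most two cancel, and $\E|a|^3e^{2|a|}\le C$ for admissible $a$. Hence the $e$-th summand is at most $C\kappa\,\E(WD_e)(X^\tau_{e\to0})$. Since $\E e^{-2|X_e^\tau|}\ge c$, this is at most $C\kappa\,\E(WD_e)(X^\tau)$. Summing over $e$ bounds the derivative by $C\kappa R\,\E W(X^\tau)$, and Gr\"onwall's inequality finishes the proof.
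\end{proof}

\subsection{Comparison with the Hybrid Matrix}\label{app:comp}
From now on $\eps$ is smaller than a sufficiently small constant, $\zeta=\zpo$, and
\begin{equation}\label{N}
N\ge\max\{m,\ \zeta,\ \eps^{-30}L\},\qquad b=\eps^{-1}N^{-1/2}.
\end{equation}
Put $Q=\Sigma_x^{1/2}$ and $\cU=\{u\in\cC:\|Qu\|_2\le1\}$. By Lemma \ref{nondeg} and (F1), $\rad(\cU)\le C_0$ and $\omega(\cU)\le C\sqrt N$. Let $\cJ$ be the family of sets $J\supset J_0$ with $|J|\le(1+C_0^2)\eta^{-2}$, and let
\[
\cU_J=\{u\in\cU:|u_j|\le\eta\text{ for all }j\notin J\}.
\]
These compact convex sets cover $\cU$. From \eqref{N} and $\sum_{j\le k}\binom mj\le(eN/k)^k$ we get
\begin{equation}\label{count}
\max_{J\in\cJ}|J|+\log|\cJ|\le C\eps^2N,\qquad\#\{I\subset[m]:|I|\le4\eps^2N\}\le e^{C\eps N}.
\end{equation}

For any vector $z$ with unimodular entries, let $B(\Phi,z)$ be $\sqrt m$ times the matrix in \eqref{bp}. For $v=(v_0,\dots,v_m)\in\R^{m+1}$ define $w=w(v,z)\in\CC^m$ by $w_i=z_i(v_0/\sqrt m+\ii v_i)$. Then
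\begin{equation}\label{w}
B(\Phi,z)^\top v=\Re(\Phi^*w),\qquad\|w\|_2=\|v\|_2 .
\end{equation}
Write $B=B(\Phi,z)$ for the true phases, $B^\circ=B(\Phi,z^\circ)$ and $\tilde B=B(\tilde\Phi,\tilde z)$. Finally, let
\[
\cV_m=\{v\in\R^{m+1}:\|v\|_2\le1,\ v_0^2/m+v_i^2\le b^2\text{ for all }i\in[m]\}.
\]
This set is compact, convex and symmetric, and $\|w(v,z)\|_\infty\le b$ on it.

\begin{lem}\label{comp}
Let $J\in\cJ$, and let $\cK\subset\cU_J$ and $\cV\subset\cV_m$ be nonempty and compact. Put $\Gamma(M)=\min_{v\in\cV}h_\cK(M^\top v)$. For either choice of sign and all $a\in\R$,
\[
\PP\big(\pm\Gamma(B^\circ)\ge a\big)\le Ce^{C\eps^2N}\Big[\PP\big(\pm\Gamma(\tilde B)\ge a-C\eps\sqrt N\big)+e^{-N}\Big].
\]
\end{lem}
\begin{proof}
\emph{Smoothing.} Let $h$ be given by Lemma \ref{smooth}. Let $\mathcal N\subset\cV$ be an $\eps$-net of size at most $(3/\eps)^{2N}$, and put $\beta=\eps^{-2}\sqrt N$. Define
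\[
F(\Phi,z)=-\beta^{-1}\log\sum_{v\in\mathcal N}e^{-H_v},\qquad H_v=\beta h\big(\Re(\Phi^*w(v,z))\big).
\]
By (F3), $\max_{u\in\cU}\|\Phi u\|_2\le C\sqrt N$ outside an event of probability $4e^{-N}$. When this holds, the net, the smoothing and the soft minimum each contribute an error of at most $C\eps\sqrt N$. Hence
\begin{equation}\label{approx}
|F(\Phi,z)-\Gamma(B(\Phi,z))|\le C\eps\sqrt N\quad\text{for all unimodular }z .
\end{equation}
The same is true for $\tilde\Phi$.

\emph{Regularity for fixed phases.} Fix $z$ and the columns in $J$, and regard $H_v$ as a function of the entries $\Phi_{ij}$ with $j\notin J$. Moving $\Phi_{ij}$ in a unit direction changes only the $j$-th coordinate of $\Re(\Phi^*w)$, at constant speed at most $|w_i|\le b$. Take
\[
D_{ij}=|w_i|^2\big(\beta^2(\partial_jh)^2+\beta\,\partial_j^2h\big).
\]
Then $(H_v')^2+|H_v''|\le D_{ij}$. We have $|\partial_jh|\le\eta$ for $j\notin J$, while $\beta b\eta=\eps^{11}$ and $b\sqrt L/\eps\le\eps^{13}$. Lemma \ref{smooth} therefore gives
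\[
|H_v'|\le\eps^{11},\qquad|H_v'''|\le\eps^{13}D_{ij},\qquad|D_{ij}'|\le(2\eps^{11}+\eps^{13})D_{ij},
\]
and $\sum_{ij}D_{ij}\le C\beta^2+C\beta\sqrt N/\eps\le C\eps^{-4}N$. By Lemma \ref{lind}(a), for every $a'\in\R$ the function
\[
\Psi_1(\Phi,z)=-\log\big(1+\exp(-\beta(\pm F(\Phi,z)-a'))\big)
\]
is $(C\eps^{11},C\eps^{-4}N)$-regular.

\emph{The phases.} We claim that
\begin{equation}\label{mult}
\E e^{\Psi_1(\Phi,z^\circ)}\le e^{C\eps^2N}\,\E e^{\Psi_1(\tilde\Phi,\tilde z)} .
\end{equation}
Condition on the columns in $J$. If $\rho=0$, they determine $z^\circ=\tilde z$, and Lemma \ref{lind}(b) applies directly. If $\rho>0$, the substitution $y=\Phi x/\sigma+d$ gives
\[
\E e^{\Psi_1(\Phi,z^\circ)}=Z^{-m}\int_{\CC^m}\E\exp\Big(\Psi_1(\Phi,\sign y)-\sum_i\chi\big(y_i-(\Phi x)_i/\sigma\big)\Big)\,dy,\qquad Z=\int_\CC e^{-\chi},
\]
and similarly for $\tilde\Phi$. For $k=1,2,3$, the $k$-th derivative of the sum over $i$ in the entry $\Phi_{ij}$ is at most $C\alpha_j^k$ in absolute value. By \eqref{alpha}, this sum is $(C\eps^{10},C\eps^{-8}N)$-regular with the constant functions $D_{ij}=C\alpha_j^2$. Hence the whole exponent is $(C\eps^{10},C\eps^{-8}N)$-regular, uniformly in $y$. Applying Lemma \ref{lind}(b) for each $y$ and integrating proves \eqref{mult}.

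\emph{Conclusion.} Since $\beta\eps\sqrt N\ge N$,
\[
\tfrac12\,1\{\pm F\ge a'\}\le e^{\Psi_1}\le1\{\pm F\ge a'-\eps\sqrt N\}+e^{-N}.
\]
Combine this with \eqref{approx} and \eqref{mult}, taking $a'=a-C\eps\sqrt N$.
\end{proof}

\subsection{Analysis of the Hybrid Matrix}
\begin{lem}\label{hybrid}
We have $|\omega(\cU)-\sqrt\zeta|\le C\eps\sqrt N$. Moreover, let $J\in\cJ$ and $s\ge\sqrt{\eps N}$. Each of the following holds with probability at least $1-Ce^{-s^2}$.

(a) If $m=N$, then $\max_{v\in\cV_m}v^\top\tilde Bu\ge(\sqrt m-\sqrt\zeta-Cs)\|Qu\|_2$ for all $u\in\cC$.

(b) For a fixed nonempty compact $\cK\subset\cU$, we have $h_\cK(\tilde B^\top v)\ge(\omega(\cK)-\sqrt m-Cs)\|v\|_2$ for all $v$.
\end{lem}
\begin{proof}
Let $E$ be the span of $x$ and $\{e_j:j\in J\}$, and let $P$ be the orthogonal projection onto $E^\perp$. By \eqref{count}, $\dim E+1\le C\eps^2N\le s^2$. The Gaussian matrix $\tilde\Phi P$ is independent of $(\tilde\Phi(I_n-P),d)$, and this pair determines $\tilde z$. Multiplying the rows of $\tilde\Phi P$ by fixed phases preserves its law. Hence, as in \cite[Lem.~3]{CLM},
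\[
\tilde B\overset d=M+GP,\qquad M=\tilde B(I_n-P),
\]
where $G$ is a standard Gaussian $(m+1)\times n$ matrix independent of $M$. For the same reason $\tilde Q:=\tilde\Sigma^{1/2}$ is the identity on $E^\perp$ and preserves $E$.

Consequently $|\omega(\tilde Q\cU)-\omega(\cU)|\le C\sqrt{\dim E}$, and $|\omega(P\cK)-\omega(\cK)|\le C\sqrt{\dim E}$ for $\cK\subset\cU$. By Lemmas \ref{nondeg} and \ref{dither}, both $\tilde QQ^{-1}$ and $Q\tilde Q^{-1}$ have norm at most $1+C\eps^2$. So (F1) gives $|\omega(\tilde Q\cU)-\omega(Q\cU)|\le C\eps^2\sqrt N$ and $|\omega(Q\cU)-\sqrt\zeta|\le1$. This proves the first assertion.

Let $g\in\R^{m+1}$ be an independent standard Gaussian vector and put $Y(u)=Mu+\|Pu\|_2\,g$. We claim that with probability at least $1-Ce^{-s^2}$,
\begin{equation}\label{Y}
\big|\|Y(u)\|_2-\sqrt m\|Qu\|_2\big|\le Cs,\qquad\|Y(u)_I\|_2\le Cs
\end{equation}
for all $u\in\cU$ and all $I\subset[m]$ with $|I|\le4\eps^2N$.

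To see this, fix a unit vector $e\in E^\perp$, or $e=0$ if $P=0$. The process $Y(u)$ has the law of $\tilde Bu'$, where $u'=(I_n-P)u+\|Pu\|_2e$ lies in $E'=E+\R e$. Also $\|u'\|_2=\|u\|_2$ and $\|\tilde Qu'\|_2=\|\tilde Qu\|_2$. Apply (F4) on $E'$ to the real and to the imaginary parts of the rows of $\diag(\tilde z^*)\tilde\Phi$. For all unit $y\in E'$ this gives
\[
\big|\|\tilde By\|_2^2-m\|\tilde Qy\|_2^2\big|\le C(s\sqrt m+s^2).
\]
Since $\|\tilde Qy\|_2\ge c$, we get $|\|\tilde By\|_2-\sqrt m\|\tilde Qy\|_2|\le Cs$. Replacing $\|\tilde Qu\|_2$ by $\|Qu\|_2$ costs $C\eps^2\sqrt m\le Cs$, which proves the first part of \eqref{Y}. For the second, apply (F4) to the rows in $I$ with a large constant multiple of $s$, and take a union bound using \eqref{count}.

Now condition on $M$ and apply (F6). The auxiliary objective is $\langle v,Y(u)\rangle+\|v\|_2\langle g',Pu\rangle$.

For (a), minimize over $u\in\cC$ with $\|Qu\|_2=1$ and maximize over $v\in\cV_m$. Given $u$ with $Y(u)\ne0$, let $I$ be the set of $i\in[m]$ with $|Y(u)_i|>b\|Y(u)\|_2/2$, so that $|I|\le4\eps^2N$. Let $v$ be $Y(u)/\|Y(u)\|_2$ with the coordinates in $I$ set to zero. Then $v\in\cV_m$, because $1/m=\eps^2b^2$. Moreover $\langle v,Y(u)\rangle\ge\|Y(u)\|_2-\|Y(u)_I\|_2$. If $Y(u)=0$, take $v=0$. By \eqref{Y}, the auxiliary value is at least $\sqrt m-Cs-h_{P\cU}(-g')$. Gaussian concentration gives $h_{P\cU}(-g')\le\sqrt\zeta+Cs$ with probability at least $1-e^{-s^2}$.

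For (b), minimize over unit $v$ and maximize over $u\in\cK$. The auxiliary value is at least $h_{P\cK}(g')-\max_{u\in\cU}\|Y(u)\|_2$. By \eqref{Y} and Gaussian concentration, this is at least $\omega(\cK)-\sqrt m-Cs$ with the required probability. Both statements now follow by homogeneity.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{linear}}\label{app:main}
Let $\cG$ be the event that $\max_{u\in\cU}\|\Phi u\|_2\le C\sqrt N$ and $\|z-z^\circ\|_2^2\le C\eps^4N$. The variables $|z_i-z_i^\circ|^2$ are independent and lie in $[0,4]$. So (F3), Lemma \ref{dither} and Chernoff's bound give $\PP(\cG^c)\le5e^{-\eps^4N}$. On $\cG$, by \eqref{w},
\begin{equation}\label{undither}
|v^\top(B-B^\circ)u|\le b\,\|z-z^\circ\|_2\|\Phi u\|_2\le C\eps\sqrt N\qquad(v\in\cV_m,\ u\in\cU).
\end{equation}
The same bound holds on $\cG$ for the matrices built from any subset of the rows.

\paragraph{Success when $m$ is above $\zeta$.}
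Take $N=m$ and note that $\sqrt m-\sqrt\zeta\ge t\sqrt m/4$. Let $s=c_1t\sqrt m$, with $c_1\le1$ so small that the factor in Lemma \ref{hybrid}(a) is at least $t\sqrt m/8$. Put $\vartheta=c_1t/8$ and $\eps=c_2t^2$, where $c_2$ is small compared with $c_1^2$. The hypothesis $m\ge Ct^{-60}L$ gives \eqref{N}.

For $J\in\cJ$ and $y\ne0$, consider the compact convex set
\[
\cK_{J,y}=\{u\in\cU_J:\langle Qu,y\rangle\ge\vartheta\|y\|_2\}.
\]
Suppose it is nonempty, and define $\Gamma$ with $\cK=\cK_{J,y}$ and $\cV=\cV_m$. Every $u\in\cK$ has $\|Qu\|_2\ge\vartheta$. By the minimax theorem, the symmetry of $\cV_m$ and Lemma \ref{hybrid}(a),
\[
\Gamma(\tilde B)=-\min_{u\in\cK}\max_{v\in\cV_m}v^\top\tilde Bu\le-\vartheta t\sqrt m/8
\]
with probability at least $1-Ce^{-s^2}$. On the other hand, if $\cG$ holds and $\ker B$ meets $\cK$, then $\Gamma(B^\circ)\ge-C\eps\sqrt m$ by \eqref{undither}. For small $c_2$, Lemma \ref{comp} and a union bound over $\cJ$ therefore give, for each fixed $y\ne0$,
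\begin{equation}\label{cap}
\PP\Big(\cG\text{ holds and }\ker B\text{ meets }\bigcup_{J\in\cJ}\cK_{J,y}\Big)\le Ce^{C\eps^2m-s^2}\le Ce^{-3s^2/4}.
\end{equation}

Now choose $y=\Pi_{Q\cC}(g)$ with an independent Gaussian vector $g\in\R^n$. Fix $u\in\cC$ with $\|Qu\|_2=1$, and write $g=\xi Qu+g_\perp$ with $\xi=\langle g,Qu\rangle$. Since $g-y$ lies in the polar cone of $Q\cC$, we have $\langle Qu,y\rangle\ge\xi$. The function $\|\Pi_{Q\cC}(\cdot)\|_2$ is convex and $1$-Lipschitz. Hence $\|y\|_2\le|\xi|+\|\Pi_{Q\cC}(g_\perp)\|_2$ and $\E\|\Pi_{Q\cC}(g_\perp)\|_2\le\sqrt\zeta\le\sqrt m$.

By independence, the events $\xi\ge4\vartheta\sqrt m$ and $\|\Pi_{Q\cC}(g_\perp)\|_2\le2\sqrt m$ occur together with probability at least $ce^{-16\vartheta^2m}=ce^{-s^2/4}$. When they do, $y\ne0$ and $\vartheta\|y\|_2\le\xi\le\langle Qu,y\rangle$, so $u\in\bigcup_J\cK_{J,y}$.

Apply this, conditionally on $(\Phi,d)$, to a normalized element of $\ker B\cap\cC$. Fubini's theorem and \eqref{cap} give
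\[
ce^{-s^2/4}\,\PP\big(\cG\text{ holds and }\ker B\cap\cC\ne\{0\}\big)\le Ce^{-3s^2/4}.
\]
Adding $\PP(\cG^c)$ and using Lemma \ref{cond} proves the first statement of Theorem \ref{main}.

\paragraph{Failure when $m$ is below $\zeta$.}
Take $N=\zeta$, so that $\sqrt\zeta-\sqrt m\ge t\sqrt N/2$. Put $r_0=c_3/\sqrt L$ and $\eps=c_4t^2/L^2$, where the small constants $c_3$ and $c_4$ are chosen in this order and $\eps\le r_0$. The hypothesis $\zeta\ge Ct^{-60}L^{61}$ gives \eqref{N}.

It suffices to prove that $h_\cU(B^\top v)>0$ for every unit $v$. Indeed, the convex cone $B\cC$ then lies in no half-space, so it equals $\R^{m+1}$ and Lemma \ref{cond} applies. Given a unit $v$, let $w=w(v,z)$ and $I=\{i:|w_i|>b\}$. Then $|I|\le\eps^2N$. In the spirit of \cite{RV}, we distinguish two cases.

\emph{Case 1: $\|w_{I^c}\|_2\le r_0$.} Fix a deterministic unit vector $w'\in\CC^m$ and put $y=\Re(\Phi^*w')$. Its coordinates are i.i.d.\ and centered, with variance one and $\psi_2$ norm at most $C$.

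Let $\nu$ be a median of $y_j$. Let $\varsigma_j$ be the sign of $y_j-\nu$, with ties randomized so that $\varsigma_j$ is symmetric. Then $\E[y_j\mid\varsigma_j]=\varsigma_j\E|y_j-\nu|$, and $\E|y_j-\nu|\ge\frac12\E|y_j|\ge c$. The contraction principle gives $\omega(\cU)\le\E\|g\|_\infty\,\E h_\cU(\varsigma)$. By Jensen's inequality and Lemma \ref{hybrid},
\[
\E h_\cU(y)\ge c\,\E h_\cU(\varsigma)\ge c\sqrt{N/L}.
\]
Let $\bar y$ be $y$ with its coordinates clipped at $\pm C\sqrt L$. For suitable constants, $\E\exp(c\|y-\bar y\|_2^2)\le(1+1/n)^n\le e$. Together with (F5) for $\bar y$, this gives $\|h_\cU(y)-\E h_\cU(y)\|_{\psi_2}\le C\sqrt L$. Therefore
\begin{equation}\label{crude}
h_\cU(\Re(\Phi^*w'))\ge c\sqrt{N/L}\quad\text{with probability at least }1-2e^{-cN/L^2}.
\end{equation}

The unit vectors of $\CC^m$ with at most $\eps^2N$ nonzero entries have an $r_0$-net of size at most $e^{C\eps N}(3/r_0)^{2\eps^2N}\le e^{C\eps N}$. For small $c_4$, the bound in \eqref{crude} holds on the whole net with probability at least $1-2e^{-cN/L^2}$. In the present case $w$ is within $3r_0$ of the net. So on $\cG$ we have $h_\cU(B^\top v)\ge c\sqrt{N/L}-Cr_0\sqrt N$, which is positive for small $c_3$.

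\emph{Case 2: $\|w_{I^c}\|_2>r_0$.} Gaussian concentration gives $\omega(\cU)\le\max_J\omega(\cU_J)+C\sqrt{\log|\cJ|}$. So we can fix $J\in\cJ$ with $\omega(\cU_J)\ge\sqrt\zeta-C\eps\sqrt N$. Put $r=r_0t\sqrt N/16$. For a deterministic set $I\subsetneq[m]$ with $|I|\le\eps^2N$, define
\[
\cK_I=\{u\in\cU_J:\|\Phi_Iu\|_2\le r\}.
\]
Let $u(g)$ be the almost surely unique maximizer of $\langle g,u\rangle$ over $\cU_J$, with $g$ independent of $\Phi$. For small $c_4$ we have $r\ge C\sqrt{|I|}$, so (F3) for a single point gives $\PP(\|\Phi_Iu(g)\|_2>r)\le4e^{-cr^2}$. By Markov's inequality, outside an event of probability $8e^{-cr^2}$ determined by $\Phi_I$, we have $\PP_g(u(g)\in\cK_I)\ge1/2$. In that case the nonnegative $2C_0$-Lipschitz function $h_{\cU_J}(g)-h_{\cK_I}(g)$ has median zero, and so its mean is at most $C$. Thus $\omega(\cK_I)\ge\sqrt\zeta-C\eps\sqrt N$.

Condition on such a $\Phi_I$. Let $B_*$, $B_*^\circ$ and $\tilde B_*$ be the matrices built from the remaining $m'=m-|I|$ rows. Define $\Gamma$ with $\cK=\cK_I$ and $\cV=\{v'\in\cV_{m'}:\|v'\|_2\ge r_0\}$, discarding $I$ if $\cV$ is empty. Apply Lemma \ref{hybrid}(b) with $s$ a small constant multiple of $t\sqrt N$. It gives $\Gamma(\tilde B_*)\ge r_0t\sqrt N/4=4r$ with probability at least $1-Ce^{-ct^2N}$. By Lemma \ref{comp}, $\Gamma(B_*^\circ)>2r$ with probability at least $1-Ce^{-ct^2N}$. By \eqref{count}, this holds for all $I$ simultaneously outside an event of probability
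\[
Ce^{C\eps N}\big(e^{-cr^2}+e^{-ct^2N}\big)\le Ce^{-ct^2N/L}.
\]

Return to the given $v$ and its set $I$. The vector $v'=(v_0\sqrt{m'/m},(v_i)_{i\in[m]\setminus I})$ satisfies $w(v',z_{I^c})=w_{I^c}$, so it belongs to $\cV$. Hence some $u\in\cK_I$ has $v'^\top B_*^\circ u>2r$. On $\cG$, by \eqref{w} and \eqref{undither},
\[
v^\top Bu=v'^\top B_*u+\Re(w_I^*\Phi_Iu)\ge2r-C\eps\sqrt N-r>0 .
\]

The exceptional events of the two cases, together with $\cG^c$, have total probability at most $C\exp(-ct^8L^{-8}\zeta)$. This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Theorem \ref{linear}]
Put $\Phi=A'+\ii A$, where $A'$ is an independent copy of $A$. Its entries are admissible with parameter $2K$. In Appendices \ref{app:comp}--\ref{app:main}, take $z$, $z^\circ$ and $\tilde z$ to be the all-ones vector, and delete the first row of $B$ and the coordinate $v_0$. Then $B=B^\circ=A$. Set $Q=\tilde Q=I_n$, $J_0=\emptyset$ and $E=\operatorname{span}\{e_j:j\in J\}$. The conclusions of Lemmas \ref{nondeg} and \ref{dither} are now trivial, and \eqref{mult} follows directly from Lemma \ref{lind}(b) because the phases are fixed. All other steps are unchanged.

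We obtain $\ker A\cap\cC=\{0\}$ in the first regime and $A\cC=\R^m$ in the second. The proof of Lemma \ref{cond}, with $x^\star=x$, turns these into success and failure.
\end{proof}

\subsection{Proofs for Section \ref{sec3}}\label{app:formulas}
The cone $Q\cT_f(x)$ is the descent cone of the norm $f(Q^{-1}\cdot)$ at $Qx$, where the subdifferential is $\mathcal S=Q^{-1}\partial f(x)$. Suppose some $y_0\in\mathcal S$ satisfies $\langle y-y_0,y_0\rangle=0$ for all $y\in\mathcal S$. Then \cite[Prop.~1]{FM}, with the inequality preceding it there, states that
\begin{equation}\label{fm}
\hat\zeta^{1/2}-6\le\delta(Q\cT_f(x))^{1/2}\le\hat\zeta^{1/2},\qquad\hat\zeta=\inf_{\tau\ge0}\E\dist^2(g,\tau\mathcal S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sparse}]
The entries $\phi_j$ with $j\notin S$ are independent of $(z_\phi,\phi_S)$, so $\Sigma_x=\Sigma_S\oplus I_{n-s}$. Hence $\mathcal S=\{\Sigma_S^{-1/2}\sign(x_S)\}\times[-1,1]^{n-s}$, and \eqref{fm} is the first claim.

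By Lemma \ref{nondeg}, $s/4\le\gamma\le Cs$. Taking $\tau^2=2\log(n/s)$ and using $\E(|g_1|-\tau)_+^2\le e^{-\tau^2/2}$ gives $\hat\zeta\le2s+2\gamma\log(n/s)$. Conversely, fix $\alpha\in(0,1)$ and let $n/s$ be large. If $\tau^2\le2(1-\alpha)\log(n/s)$, the last term of the objective is at least $(n-s)\PP(|g_1|\ge\tau+1)\ge s(n/s)^{\alpha/2}$, which exceeds $2\gamma\log(n/s)$. For larger $\tau$, the middle term is at least $2(1-\alpha)\gamma\log(n/s)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
A row of $\Phi$ is $D^{1/2}$ times a complex Gaussian vector, where $D$ is diagonal with i.i.d.\ entries in $\{0,8\}$ of mean one. Put $y=Dx/(x^\top Dx)^{1/2}$, with $y=0$ if $Dx=0$. Given $D$, the vector $\Im(\bar z_\phi\phi)$ has second moment $D-yy^\top$, and $\Re(\bar z_\phi\phi)$ has mean $\sqrt{\pi/2}\,y$. Thus
\[
\Sigma_x=I_n-\E yy^\top+\tfrac\pi2(\E y)(\E y)^\top .
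\]
By symmetry in the coordinates $2,\dots,s$, the plane spanned by $e_1$ and $\bar e$ is invariant under $\Sigma_x$. It contains $\sign(x_S)=e_1+\sqrt{s-1}\,\bar e$.

The projection of $y$ onto this plane has coordinates $(D_{11},\bar D)/(D_{11}+\bar D)^{1/2}$, where $\bar D=\bar e^\top D\bar e\to1$ in probability. These coordinates are bounded. In the limit they equal $(8/3,1/3)$ with probability $1/8$ and $(0,1)$ otherwise. So the restriction of $\Sigma_x$ to the plane converges to
\[
a_1a_1^\top+\tfrac\pi2a_2a_2^\top,\qquad a_1=(-\tfrac13,\tfrac13)^\top,\quad a_2=(\tfrac13,\tfrac{11}{12})^\top .
\]
Since $(0,1)^\top=\frac45(a_1+a_2)$, we get $\gamma/s\to\frac{16}{25}(1+\frac2\pi)$. For Gaussian entries $\gamma/s\to\frac12(1+\frac2\pi)$, because $\|x\|_1^2/s\to1/2$. Theorem \ref{sparse}, and its proof with $Q=I_n$ for $\zln$, give both limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowrank}]
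By Proposition \ref{univ} it suffices to treat $\zg$. We follow the computation in the proof of \cite[Thm.~4]{CLM}. Let the columns of $U_1,V_1$ be the singular vectors of $X$ with nonzero singular values, and let those of $U_2,V_2$ complete them to orthonormal bases. Then
\[
\mathcal S=\{Y_0+U_2WV_2^\top:\|W\|_{op}\le1\},\qquad Y_0=U_1V_1^\top-(1-\sqrt{2/\pi})\|X\|_{nu}X .
\]
Here $\|Y_0\|_F^2=r-(1-2/\pi)\|X\|_{nu}^2\in[2r/\pi,r]$. So \eqref{fm} applies with
\[
\hat\zeta=\inf_{\tau\ge0}\Big\{r(2p-r)+\tau^2\|Y_0\|_F^2+\E\sum_i(\lambda_i-\tau)_+^2\Big\},
\]
where the $\lambda_i$ are the singular values of a standard Gaussian $(p-r)\times(p-r)$ matrix.

Fix $\alpha\in(0,1)$. For $\tau=(2+\alpha)\sqrt p$ the last term is $o(1)$, by concentration of the operator norm. For $\tau\le(2-\alpha)\sqrt p$, the quarter-circle law shows that it is of order $p^2$, which is much larger than $rp$. Hence $\hat\zeta=(1+o(1))(2r+4\|Y_0\|_F^2)p$, as claimed.
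\end{proof}

\end{document}
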